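# A Counting Proof of the Secrecy Transmission Capacity Bound for Decentralized Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the lower bound of Zhou, Ganti, Andrews and Hjørungnes on the secrecy transmission capacity of a Poisson network with Rayleigh fading. The received signal is compared with one interferer at a time, using a fresh copy of the signal gain for each comparison. This leaves the success probability unchanged and turns it into the probability that a Poisson count is zero. Both outage constraints then reduce to the mean area of a random disk. The Laplace transform of the interference is not needed, and the only integral evaluated is the one that defines the Gamma function. The bound is obtained with its original constants for all parameter values. The same count gives the bound for secrecy guard zones with cooperative transmitters.

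## I. Introduction

Physical layer security goes back to Wyner [1] and to Csiszár and Körner [2], who showed how a transmitter can give up part of its rate to keep a message from an eavesdropper. In a large network, the rate that must be given up depends on the random positions of many interferers and eavesdroppers. Zhou, Ganti, Andrews and Hjørungnes [3] measured this cost by adding a secrecy constraint to the transmission capacity of [4]. Their main result, Theorem 1 of [3], is a closed-form lower bound on the resulting *secrecy transmission capacity* under Rayleigh fading.

The proof in [3] has two parts. The first quotes the link success probability from Baccelli, Błaszczyszyn and Mühlethaler [5], where it comes from the Laplace transform of Poisson shot noise (see [6] for its history). The second follows Ganti and Haenggi [7]: it applies the generating functional of the eavesdropper process and Jensen's inequality, then integrates in polar coordinates. The extension to noisy networks in [8] uses the same steps, and related bounds for multi-antenna transmitters appear in [9]. Valenti, Torrieri and Talarico [10] derived the success probability without transforms. Their route passes through a finite disk, a hypergeometric function, a limit, and the partial fraction expansion of the cosecant.

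### A. Approach and Contributions

We prove the theorem from the model, including the success probability that [3] quotes. A familiar way to bound an outage probability is to count *dominant* interferers, meaning those strong enough to cause an outage alone [4], [11]. This count is easy, but it misses outages caused by several interferers together. Under Rayleigh fading it becomes exact if each interferer is tested against its own independent copy of the signal gain. One count therefore gives the distribution of the signal to interference ratio (SIR). A second count, over the eavesdroppers, gives the secrecy bound.

The ingredients are known. The exactness comes from the textbook rule for a minimum of independent exponential variables. Absorbing a random gain into a distance, so that only one of its moments matters, is the propagation invariance of [12], [13]. The statement of our Lemma 1 is equivalent to the formula of [5]. It is also a form of the classical fact that an exponential variable divided by an independent positive stable variable is Weibull [14]. The use of Jensen's inequality is taken from [3], [7]. Our contribution is the short derivation that these ideas allow when combined.

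Section II describes the model. Section III proves the main theorem, and Section IV treats guard zones. Section V gives an example and compares the proofs, and Section VI concludes.

## II. System Model and Capacity Formulation

We use the model of [3]. The typical transmitter is at the origin of $\mathbb R^2$, and its receiver is at distance $r>0$. The interferers $\Phi_l$ and the eavesdroppers $\Phi_e$ are independent homogeneous Poisson point processes (PPPs) with densities $\lambda_l,\lambda_e>0$. All transmitters use the same power, noise is neglected, and the eavesdroppers do not collude. A listener at $y$, whether the receiver or an eavesdropper, sees

$$
\mathrm{SIR}_y=\frac{S_y|y|^{-\alpha}}{I_y},\qquad I_y=\sum_{x\in\Phi_l}S_{xy}|x-y|^{-\alpha}.
$$

Here $\alpha>2$. The gains $S_y$ and $S_{xy}$ are unit-mean exponential variables, independent of one another and of the positions.

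A Wyner code has a codeword rate $R_t$, of which $R_e$ is spent on secrecy. Put $\beta_t=2^{R_t}-1$ and $\beta_e=2^{R_e}-1$. There are two outage events.

- **Connection outage:** the receiver has SIR below $\beta_t$. Its probability is $\mathrm P_{\rm co}$.
- **Secrecy outage:** some eavesdropper has SIR above $\beta_e$. Its probability is $\mathrm P_{\rm so}$.

Given $\sigma,\epsilon\in(0,1)$, take $R_t$ as large as $\mathrm P_{\rm co}\le\sigma$ permits and $R_e$ as small as $\mathrm P_{\rm so}\le\epsilon$ permits. In [3] these constraints are written as equalities, and the proof below covers both readings. The secrecy transmission capacity is

$$
\tau(r)=(R_t-R_e)(1-\sigma)\lambda_l. \tag{1}
$$

A negative value means that no confidential rate is available. Replacing it by zero preserves every lower bound.

We use one standard property of PPPs, the thinning theorem [15, Ch. 5].

**Thinning.** *If the points of a PPP of density $\lambda$ are selected independently, a point at $x$ with probability $p(x)$, then the number selected is Poisson with mean $\lambda\int_{\mathbb R^2}p(x)\,dx$.*

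Each time we use it, the integral is the mean area of a disk. For any random radius $Q\ge0$, exchanging integral and expectation gives

$$
\int_{\mathbb R^2}\mathbb P(|x|<Q)\,dx=\mathbb E\{\pi Q^2\}. \tag{2}
$$

## III. Secrecy Transmission Capacity in Rayleigh Fading Channels

Write

$$
\delta=\frac2\alpha\in(0,1),\qquad C=\Gamma(1-\delta)\,\Gamma(1+\delta).
$$

Define the *range* of a listener at $y$ as $\rho_y=(S_y/I_y)^{1/\alpha}$, so that

$$
\mathrm{SIR}_y=(\rho_y/|y|)^{\alpha}. \tag{3}
$$

The distribution of the area $\pi\rho_y^2$ will determine $R_t$, and its mean will bound $R_e$.

**Lemma 1.** *For every fixed $y$, the area $\pi\rho_y^2$ is exponentially distributed with rate $\lambda_lC$.*

*Proof:* Give each interferer $x$ a new independent unit-mean exponential variable $T_x$. For any numbers $a_x\ge0$, with finite or infinite sum,

$$
\mathbb P\Big(S_y>\sum_x a_x\Big)=\prod_x e^{-a_x}=\mathbb P\big(T_x\ge a_x\text{ for all }x\big). \tag{4}
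$$

Fix $u>0$. Condition on $\Phi_l$ and the gains $S_{xy}$, apply (4) with $a_x=u^\alpha S_{xy}|x-y|^{-\alpha}$, and average. This gives

$$
\mathbb P(\rho_y>u)=\mathbb P\Big(\text{no }x\in\Phi_l\text{ satisfies }|x-y|<u\,(S_{xy}/T_x)^{1/\alpha}\Big).
$$

The radii on the right are independent and identically distributed. By thinning and (2), the number of interferers satisfying the inequality is Poisson with mean

$$
\lambda_l\pi u^2\,\mathbb E\{S_{xy}^{\delta}\}\,\mathbb E\{T_x^{-\delta}\}=\lambda_lC\,\pi u^2,
$$

since a unit-mean exponential variable has $s$-th moment $\Gamma(1+s)$ for $s>-1$, by the definition of $\Gamma$. Hence $\mathbb P(\rho_y>u)=\exp(-\lambda_lC\pi u^2)$. ∎

By (3), a connection outage is the event $\pi\rho_y^2<\pi r^2\beta_t^\delta$ at the receiver. Lemma 1 gives $\mathrm P_{\rm co}=1-\exp(-\lambda_lC\pi r^2\beta_t^\delta)$, which is strictly increasing in $\beta_t$. Therefore

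$$
R_t=\log_2(1+\beta_t^*),\qquad \beta_t^*=\left[\frac{\ln\frac1{1-\sigma}}{\lambda_lC\pi r^2}\right]^{\alpha/2}. \tag{5}
$$

Next we count the eavesdroppers.

**Lemma 2.** *For every $\beta_e>0$,*

$$
\mathrm P_{\rm so}\le1-\exp\left(-\frac{\lambda_e}{\lambda_lC\beta_e^{\delta}}\right). \tag{6}
$$

*Proof:* By (3), an eavesdropper at $y$ causes an outage exactly when $|y|<\beta_e^{-1/\alpha}\rho_y$. Given the positions $\Phi_l$, this event depends only on that eavesdropper's own position and gains. By thinning, the number of such eavesdroppers is conditionally Poisson with mean

$$
M=\lambda_e\int_{\mathbb R^2}\mathbb P\big(|y|<\beta_e^{-1/\alpha}\rho_y\,\big|\,\Phi_l\big)\,dy. \tag{7}
$$

By Lemma 1, every $\rho_y$ has the distribution of a single variable $\rho$ with $\mathbb E\{\pi\rho^2\}=1/(\lambda_lC)$. Averaging (7) and using (2),

$$
\mathbb E\{M\}=\lambda_e\beta_e^{-\delta}\,\mathbb E\{\pi\rho^2\}=\frac{\lambda_e}{\lambda_lC\beta_e^\delta}.
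$$

Jensen's inequality now gives $1-\mathrm P_{\rm so}=\mathbb E\{e^{-M}\}\ge e^{-\mathbb E\{M\}}$. ∎

The right side of (6) is strictly decreasing in $\beta_e$. Let $\beta_e^*$ be the threshold at which it equals $\epsilon$. Then $\beta_e^*$ gives $\mathrm P_{\rm so}\le\epsilon$, and every larger threshold gives $\mathrm P_{\rm so}<\epsilon$. Under either reading of the constraint,

$$
R_e\le\log_2(1+\beta_e^*),\qquad \beta_e^*=\left[\frac{\lambda_e}{\lambda_lC\ln\frac1{1-\epsilon}}\right]^{\alpha/2}. \tag{8}
$$

We have reached the main theorem.

**Theorem 1** ([3, Theorem 1]). *For all $\alpha>2$, all $r,\lambda_l,\lambda_e>0$ and all $\sigma,\epsilon\in(0,1)$, the secrecy transmission capacity is at least*

$$
\tau^{\rm LB}(r)=(1-\sigma)\lambda_l\log_2\left(
\frac{1+\left[\dfrac{\ln\frac1{1-\sigma}}{\lambda_l\pi r^2\,\Gamma(1-\frac2\alpha)\Gamma(1+\frac2\alpha)}\right]^{\alpha/2}}
{1+\left[\dfrac{\lambda_l}{\lambda_e}\,\Gamma(1-\tfrac2\alpha)\Gamma(1+\tfrac2\alpha)\ln\frac1{1-\epsilon}\right]^{-\alpha/2}}\right). \tag{9}
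$$

*Proof:* Substitute (5) and (8) into (1). ∎

*Remark 1:* The ranges of different eavesdroppers are dependent, because they share the same interferers. Lemma 1 is used at only one position at a time. The dependence is carried by the random mean $M$, and Jensen's inequality is the only step at which anything is lost.

### A. Positivity of the Bound

**Corollary 1** ([3, Corollary 1]). *The bound (9) is positive if and only if*

$$
\ln\frac1{1-\sigma}\,\ln\frac1{1-\epsilon}>\pi r^2\lambda_e.
$$

*Proof:* Positivity means $\beta_t^*>\beta_e^*$. The common factor $\lambda_lC$ in (5) and (8) cancels. ∎

### B. Tightness of the Bound

Lemma 1 also gives the nearest-eavesdropper bound of [3] directly. Let $y_1$ be the eavesdropper closest to the origin, so that $\pi|y_1|^2$ is exponential with rate $\lambda_e$. Given $\Phi_e$, the area $\beta_e^{-\delta}\pi\rho_{y_1}^2$ is exponential with rate $\lambda_lC\beta_e^\delta$, so the two areas are independent. An outage occurs whenever the first is smaller than the second. Hence

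$$
\mathrm P_{\rm so}\ge\frac{\lambda_e}{\lambda_e+\lambda_lC\beta_e^\delta}.
$$

Thus $\mathrm P_{\rm so}\le\epsilon$ forces $\lambda_lC\beta_e^\delta\ge\lambda_e(1-\epsilon)/\epsilon$. Since $\epsilon\le\ln\frac1{1-\epsilon}$, this implies $\beta_e\ge(1-\epsilon)^{\alpha/2}\beta_e^*$, and so $1+\beta_e\ge(1-\epsilon)^{\alpha/2}(1+\beta_e^*)$. Consequently,

$$
0\le\tau(r)-\tau^{\rm LB}(r)\le(1-\sigma)\lambda_l\,\frac\alpha2\log_2\frac1{1-\epsilon}. \tag{10}
$$

This makes explicit the tightness as $\epsilon\to0$ noted in [3].

## IV. Secrecy Guard Zone

In the cooperative protocol of [3], a transmitter sends its message only if no eavesdropper lies within distance $D>0$. Otherwise it sends artificial noise of the same power. The density of message transmissions is then $\lambda_le^{-\pi\lambda_eD^2}$, which replaces $\lambda_l$ in (1). Both outage probabilities are conditioned on the typical transmitter's guard zone being empty.

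Under this conditioning, $\Phi_l$ is unchanged, and $\Phi_e$ is an independent PPP of density $\lambda_e$ on $\{|y|>D\}$. Hence (5) still holds, and the proof of Lemma 2 applies with the guard zone removed from the integral (7).

The area $A=\beta_e^{-\delta}\pi\rho^2$ is exponential with rate $k=\lambda_lC\beta_e^\delta$. Only its part outside the guard zone now counts, so the memoryless property gives

$$
\ln\frac1{1-\mathrm P_{\rm so}}\le\mathbb E\{M\}=\lambda_e\,\mathbb E\{(A-\pi D^2)^+\}=\frac{\lambda_e}{k}\,e^{-k\pi D^2}.
$$

The last expression is strictly decreasing in $k$. It equals $\ln\frac1{1-\epsilon}$ when $k\pi D^2=w$, where

$$
w=\mathrm W_0\left(\frac{\lambda_e\pi D^2}{\ln\frac1{1-\epsilon}}\right)
$$

and $\mathrm W_0$ is the inverse of $t\mapsto te^t$ on $[0,\infty)$. As in (8), it follows that $R_e\le\log_2\big(1+[w/(\lambda_lC\pi D^2)]^{\alpha/2}\big)$. Together with (5), this proves the second theorem of [3].

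**Theorem 2** ([3, Theorem 2]). *With cooperative transmitters and guard zones of radius $D$, the secrecy transmission capacity is at least*

$$
(1-\sigma)\lambda_le^{-\pi\lambda_eD^2}\log_2\left(
\frac{1+\left[\dfrac{\ln\frac1{1-\sigma}}{\lambda_lC\pi r^2}\right]^{\alpha/2}}
{1+\left[\dfrac{w}{\lambda_lC\pi D^2}\right]^{\alpha/2}}\right). \tag{11}
$$

**Corollary 2** ([3, Corollary 2]). *The bound (11) is positive if and only if*

$$
\Big(\frac1{1-\sigma}\Big)^{(D/r)^2}\ln\frac1{1-\sigma}\,\ln\frac1{1-\epsilon}>\pi r^2\lambda_e.
$$

*Proof:* Positivity means $(D/r)^2\ln\frac1{1-\sigma}>w$. Apply the increasing map $t\mapsto te^t$ to both sides and rearrange. ∎

## V. Numerical Example and Discussion

Take the parameters $r=1$, $\alpha=4$, $\sigma=0.3$, $\lambda_l=0.01$ and $\lambda_e=0.001$ used in [3]. By (9) and (10), $\tau(r)$ lies in $[0.01598,\,0.01641]$ for $\epsilon=0.02$ and in $[0.00260,\,0.00282]$ for $\epsilon=0.01$. Halving the secrecy outage probability thus costs between 82% and 85% of the exact capacity. This agrees with the 84% reported in [3] for the lower bound.

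Table I compares the two proofs of Theorem 1.

**Table I. Steps in the proof of Theorem 1**

| Step | Proof in [3] | Present proof |
|---|---|---|
| SIR at one listener | Laplace transform of shot noise, quoted from [5] | Identity (4) and a Poisson count |
| The constant $C$ | A radial integral inside the quoted result | Two moments of an exponential variable |
| All eavesdroppers together | Product under nested expectations, generating functional, Jensen | A Poisson count, Jensen |
| Exponent of the secrecy bound | Polar coordinates and a Gaussian integral | Mean of an exponential variable |

The thinning theorem and the Poisson generating functional can be derived from each other, so exchanging one for the other would save little by itself. The saving comes from the variables $T_x$. Without them, one must evaluate

$$
\int_0^\infty\mathbb E\big\{1-e^{-sSv^{-\alpha}}\big\}\,v\,dv,
$$

either as a Beta integral or by substitution and integration by parts. With them, each interferer is tested for membership in a disk, whose area is known. The same device explains the constant: $\Gamma(1+\delta)$ comes from the interferer's gain and $\Gamma(1-\delta)$ from the copy of the signal gain. The condition $\alpha>2$ is exactly what makes $\mathbb E\{T_x^{-\delta}\}$ finite, and no separate convergence argument for $I_y$ is required.

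## VI. Conclusions

The secrecy transmission capacity bound of [3] follows from two Poisson counts. Counting interferers shows that the area within a listener's range is exponentially distributed, which fixes the codeword rate. Counting eavesdroppers needs only the mean of that area, which bounds the rate spent on secrecy. A cooperative guard zone removes a fixed disk from the second count.

The argument depends on the exponential distribution of the signal gain through (4), and on the interferers being Poisson. In particular, it does not cover the non-cooperative guard zone protocol, whose active transmitters are not Poisson and which [3] treats by approximation.
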